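# Edgeworth expansions without a spectral gap, and the exact high-frequency condition

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fernando and Liverani derive Edgeworth expansions of order $r$ from a spectral gap and a high-frequency bound on twisted operators $L_t$. We replace the spectral gap by a renewal structure with $r+2$ moments. For twisted Markov operators satisfying a Lasota–Yorke inequality, which include all their examples, we replace the high-frequency bound by $|t|^{2/(r-1)}(1-\rho(L_t))\to\infty$. In the non-lattice case this condition is necessary and sufficient for the expansion to hold uniformly under coboundary perturbations. We deduce an exact criterion for i.i.d. sums, answer a question of Bobkov, and find the exact order of the expansion for intermittent maps.

## 1. Introduction

Let $S_n$ be real random variables and $\varphi_n(t)=Ee^{itS_n}$. Let $\Phi_\sigma$ be the $N(0,\sigma^2)$ distribution function. Given $A\in\mathbb R$ and polynomials $Q_j$, put
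$$G_n=\Phi_\sigma+\Phi_\sigma'\sum_{j=1}^r n^{-j/2}Q_j,\qquad \Delta_n=\sup_x\Big|P\Big(\frac{S_n-nA}{\sqrt n}\le x\Big)-G_n(x)\Big|.$$
An *Edgeworth expansion of order $r$* holds if $\Delta_n=o(n^{-r/2})$. We write $\rho$ for the spectral radius and $\langle t\rangle=1+|t|$.

The main theorem of Fernando and Liverani [FL] gives this expansion for $r\ge2$ when $\varphi_n(t)=\ell(L_t^nv)$, $\sigma^2>0$, and:

- **(A1)** $t\mapsto L_t$ is continuous, and $C^{r+2}$ near $0$;
- **(A2)** $L_0$ has a simple eigenvalue $1$ and a spectral gap;
- **(A3)** $\rho(L_t)<1$ for $t\ne0$;
- **(A4)** $\|L_t^n\|\le n^{-r_2}$ for $K\le|t|\le n^{r_1}$ and large $n$, where $r_1>(r-1)/2$ and $r_2>0$.

### Previous results

*The spectral gap.* Fernando and Pène [FP] extended the theorem to unbounded observables and to hyperbolic systems modelled by Young towers with exponential tails. Their abstract hypotheses require superpolynomially small remainders. For towers with polynomial tails, the best result I know is Gouëzel's Berry–Esseen theorem [G], which has no correction terms. Expansions for Harris chains are classical [Ma], but the chains associated with expanding maps are not Harris.

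*High frequencies, dependent variables.* The higher-order conditions in [FL, FP], and in the recent papers [CF, HPW], are sufficient conditions. For elliptic Markov chains, Dolgopyat and Hafouta [DH] characterize when the expansion of order **one** holds for all cohomologous functionals. For $\alpha$-Hölder functionals of such chains on manifolds they obtain all orders $r<(1+\alpha)/(1-\alpha)$.

*High frequencies, i.i.d. variables.* Esseen [E] settled order one. For higher orders, Bickel and Robinson [BR] gave a criterion on the laws of the sums themselves, which they describe as not practicable. Sufficient Diophantine conditions appear in [AP, DF]. The sharpest result I know in terms of the one-step characteristic function $\varphi$ is Bobkov's [B]. For $\beta\ge2$, the bound $1-|\varphi(t)|\gtrsim |t|^{-\beta}$ gives an error $O(n^{-1/2-1/\beta}(\log n)^{1/\beta})$, and his converse loses a further logarithmic factor.

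### What is new

1. Theorem 1(a) removes the spectral gap. It contains the theorem of [FL].
2. Theorems 1(b) and 2 replace (A4), for Markov operators, by a sharp condition on the spectrum alone. No logarithm is lost in either direction. To my knowledge this is new even for i.i.d. sums (Corollary 3).
3. Theorem 4 gives expansions for a polynomially mixing dynamical system and determines their exact order.

The proofs use operator renewal theory [S, G] and truncation of the return time, as in [Me]. The use of additive structure in level sets of characteristic functions goes back to Halász [Ha]. The main new tool is an operator version of that structure, Lemma 4.2.

## 2. Results

Fix an integer $r\ge1$ and assume $E|S_n|=O(n)$. Let $\mathcal B$ be a complex Banach space. For $t\in\mathbb R$, let $R_k(t)$, $k\ge1$, be bounded operators on $\mathcal B$, and let $\ell_k(t)\in\mathcal B'$ and $v_k(t)\in\mathcal B$ for $k\ge0$. Put
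$$U_0=I,\qquad U_b=\sum_{k=1}^bR_kU_{b-k},\qquad R(w,t)=\sum_{k\ge1}e^{kw}R_k(t).$$

**(R0)** Uniformly in $t$,
$$\varphi_n(t)=\sum_{a+b+k=n}\ell_a(t)U_b(t)v_k(t)+O(n^{-r-1}).$$

**(R1)** On a fixed neighbourhood of $0$, the $R_k$ are $C^{r+2}$ and the $\ell_k,v_k$ are $C^{r+1}$. With suprema over that neighbourhood,
$$\sum_k k^{r+2-j}\sup\|R_k^{(j)}\|<\infty\qquad(0\le j\le r+2),$$
$$\sum_k(1+k)^{r+1-j}\sup\big(\|\ell_k^{(j)}\|+\|v_k^{(j)}\|\big)<\infty\qquad(0\le j\le r+1).$$

**(R2)** The number $1$ is a simple isolated eigenvalue of $R(0,0)$, and $I-R(w,0)$ is invertible for $\Re w\le0$, $w\notin2\pi i\mathbb Z$. Let $\mathcal R$ be the Taylor polynomial of $R$ of degree $r+2$ at $(0,0)$, and let $\Lambda(w,t)$ be its eigenvalue near $1$. We require $\bar\tau:=\partial_w\Lambda(0,0)>0$. We also require that the local solution of $\Lambda(W(t),t)=1$ has the form
$$W(t)=-iAt+\sigma^2t^2/2+O(t^3),\qquad A\in\mathbb R,\quad\sigma^2>0.$$

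The setting of [FL] is the case $R_1=L_t$, $\ell_0=\ell$, $v_0=v$, with all other terms zero. There (A1), (A2) and $\sigma^2>0$ imply all of these assumptions.

The sharp high-frequency result uses the following Markov structure.

**(M1)** There is a Markov chain $(\xi_j)$ with marks $(\tau_j,Y_j)\in\{1,2,\dots\}\times\mathbb R$. The law of $(\xi_j,\tau_j,Y_j)$ given the past depends only on $\xi_{j-1}$, and
$$R_k(t)u(x)=E_x[e^{itY_1}u(\xi_1);\ \tau_1=k].$$
The space $\mathcal B$ is an algebra of bounded measurable functions containing $1$, with $|u|_\infty\le\|u\|=\|\bar u\|$ and $\|uu'\|\le C\|u\|\|u'\|$.

**(M2)** The operators $P_{\theta,t}u(x)=E_x[e^{i\theta\tau_1+itY_1}u(\xi_1)]$ are norm-continuous in $(\theta,t)$. There are an invariant probability $\nu$ and $\kappa<1$ such that, for $j\ge0$,
$$\|P_{0,0}^ju-\nu(u)\|\le C\kappa^j\|u\|,\qquad \|P_{\theta,t}^ju\|\le C\langle t\rangle\big(\kappa^j\|u\|+|u|_\infty\big).$$

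**(M3)** There are $e_k$ with $\sum(1+k)^{r+1}e_k<\infty$ such that
$$|\ell_k(t)u|\le e_k|u|_\infty,\qquad |v_k(t)|_\infty\le e_k,\qquad \|v_k(t)\|\le e_k\langle t\rangle.$$

Functions may be taken modulo $\nu$-null sets, with essential suprema. We write $|u|_2$ for the $L^2(\nu)$ norm.

All the examples in [FL] have this structure, with $\tau_j\equiv1$. For i.i.d. sums $\mathcal B=\mathbb C$, and for their Markov chains $\mathcal B=L^\infty$. For their expanding maps, $(\xi_j)$ is the backward chain given by the normalized transfer operator, and $\mathcal B$ is $BV$ or $C^1$. The second bound in (M2) is then the Lasota–Yorke inequality used there.

Define
$$\gamma(t)=1-\sup\{\Re\lambda:\ \lambda\in\operatorname{sp}(P_{\theta,t}),\ \theta\in\mathbb R\}.$$
If $\tau_j\equiv1$, then $P_{\theta,t}=e^{i\theta}L_t$ and $\gamma(t)=1-\rho(L_t)$.

**Theorem 1.** *Assume (R0)–(R2). There are real polynomials $Q_1,\dots,Q_r$ and constants $\delta,C>0$ with the following properties.*

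*(a) For any $\Theta_n\ge\delta$,*
$$\Delta_n\le\int_{\delta\le|t|\le\Theta_n}\frac{|\varphi_n(t)|}{|t|}\,dt+\frac{C}{\Theta_n\sqrt n}+o(n^{-r/2}).$$

*(b) Assume also (M1)–(M3) and $\gamma(t)>0$ for $t\neq0$. If $\beta,M>0$ and $\liminf_{|t|\to\infty}|t|^\beta\gamma(t)>M$, then*
$$\Delta_n\le C_\beta M^{-1/\beta}n^{-1/2-1/\beta}+o(n^{-r/2}),$$
*with $C_\beta$ independent of $M$. In particular, for $r\ge2$ the expansion of order $r$ holds if*
$$|t|^{2/(r-1)}\gamma(t)\to\infty\quad\text{as }|t|\to\infty.\tag{$*$}$$

To recover the theorem of [FL] from (a), take $\Theta_n=n^s$ with $(r-1)/2<s<r_1$. By (A3), (A4) and submultiplicativity, the integral decays faster than any power of $n$. Also, (A4) implies $1-\rho(L_t)\gtrsim|t|^{-1/r_1}$, which is stronger than $(*)$ by a power of $|t|$.

For the converse, let $r\ge2$ and assume (A1), (A2), $\sigma^2>0$, (M1) and (M2), with $\tau_j\equiv1$, $\xi_0\sim\nu$ and $S_n=Y_1+\dots+Y_n$. As in [DH], we consider cohomologous sums
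$$S_n^h=S_n+h(\xi_n)-h(\xi_0),\qquad h\in\mathcal H=\{h\text{ real}:\|h\|\le1\}.$$
Assume $\|e^{ith}\|\le C\langle t\rangle$ for $h\in\mathcal H$. This holds in $\mathbb C$, $L^\infty$, $BV$, $C^1$ and Hölder spaces. Let $\bar\Delta_n$ be the supremum over $\mathcal H$ of the errors $\Delta_n$ of $S_n^h$, each with the polynomials given by Theorem 1.

**Theorem 2.** *If (A3) fails, then $\bar\Delta_n\ge cn^{-1/2}$ for large $n$. If (A3) holds, let $\beta\ge2/(r-1)$ and*
$$M_*=\liminf_{|t|\to\infty}|t|^\beta(1-\rho(L_t))\in[0,\infty].$$
*Then, for some $c,C>0$,*
$$cM_*^{-1/\beta}\le\limsup_{n\to\infty}n^{1/2+1/\beta}\bar\Delta_n\le CM_*^{-1/\beta}.$$
*Thus $\bar\Delta_n=o(n^{-r/2})$ if and only if (A3) and $(*)$ hold.*

**Corollary 3.** *Let $S_n$ be a sum of i.i.d. copies of a nonconstant $X$ with characteristic function $\varphi$.*

*(a) If $r\ge2$ and $E|X|^{r+2}<\infty$, the expansion of order $r$ holds if and only if $|t|^{2/(r-1)}(1-|\varphi(t)|)\to\infty$.*

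*(b) If $X=\pm1\pm\alpha$ with independent fair signs, then $\sup_x|P(S_n\le x\sqrt n)-\Phi_\sigma(x)|=O(1/n)$ if and only if $\alpha$ is badly approximable.*

In the situation of (b), Bobkov [B, Corollary 7.2] proved the rate $O(\sqrt{\log n}/n)$ and asked whether it can be improved for even one $\alpha$.

Finally, consider the Liverani–Saussol–Vaienti map [LSV]
$$T(x)=x\big(1+(2x)^{1/p}\big)\ \text{ on }[0,\tfrac12],\qquad T(x)=2x-1\ \text{ on }(\tfrac12,1].$$
Let $\mu$ be its absolutely continuous invariant probability, and let $S_n=\sum_{j<n}f\circ T^j$ on $([0,1],\mu)$. Call $f$ *degenerate* if $f+\psi-\psi\circ T$ is constant on each of the two branches for some $\psi\in C[0,1]$.

**Theorem 4.** *Let $p>3$, and let $f$ be nondegenerate and $\alpha$-Hölder with $\frac14\le\alpha\le1$.*

*(a) The expansion holds for every order $r<\min\big(p-2,\frac{1+\alpha}{1-\alpha}\big)$.*

*(b) If $f(0)\ne\mu(f)$, no expansion of order $r\ge p-2$ holds.*

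So for nondegenerate Lipschitz $f$ with $f(0)\ne\mu(f)$, such as $f(x)=x(1-x)$, the expansion of order $r$ holds if and only if $r<p-2$. In particular, the moment exponent $r+2$ in (R1) cannot be lowered.

The converse in Theorem 2 is proved only for $\tau_j\equiv1$. I do not claim that the Hölder threshold in Theorem 4(a) is optimal.

**Conventions.** Multiplying $R_k,\ell_k,v_k$ by $e^{-iAkt}$ replaces $S_n$ by $S_n-nA$ and $Y_j$ by $Y_j-A\tau_j$. This preserves the hypotheses and $\gamma$, so we assume $A=0$. Throughout, $n$ is large and
$$m=\lfloor n^{9/10}\rfloor,\qquad r'=r/2+1/5.$$
Then $n^2m^{-r-2}+nm^{-r-1}=O(n^{-r'})$.

## 3. Low frequencies: proof of Theorem 1(a)

Put $R^m(w,t)=\sum_{k\le m}e^{kw}R_k(t)$, and define $\ell^m,v^m$ in the same way. These functions are entire and $2\pi i$-periodic in $w$. They are uniformly bounded for $\Re w\le1/m$ and small $t$.

**Step 1: Taylor approximation.** Let $\Re w\le1/m$ and $\eta=|w|+|t|+1/m$. We claim that
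$$R^m=\mathcal R+o(\eta^{r+2})\quad\text{as }\eta\to0.$$
The numbers $N_k=\max_jk^{r+2-j}\sup\|R_k^{(j)}\|$ are summable. For $k\le m$, the Taylor remainder of $e^{kw}R_k(t)$ is at most $CN_k\eta^{r+2}$, and it is $o(\eta^{r+2})$ for each fixed $k$. For $k>m$ we have $k\eta\ge1$, so the Taylor polynomial itself is at most $CN_k\eta^{r+2}$. Dominated convergence proves the claim.

In the same way, $\partial_wR^m$, $\ell^m$ and $v^m$ are within $o(\eta^{r+1})$ of the degree $r+1$ Taylor polynomials of the untruncated series.

A simple isolated eigenvalue and its projection are holomorphic functions of the operator. Hence the eigenvalue $\lambda_m$ of $R^m$ near $1$ and its projection $\Pi_m$ satisfy
$$\lambda_m=\Lambda+o(\eta^{r+2}),\quad\partial_w\lambda_m=\partial_w\Lambda+o(\eta^{r+1}),\quad\ell^m\Pi_mv^m=\mathcal N+o(\eta^{r+1}).\tag{3.1}$$
Here $\mathcal N(w,t)$ is analytic near $(0,0)$ and independent of $m$.

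**Step 2: the resolvent.** Let $c_0=\min(1,\sigma^2/16)$. For small $\delta$, we claim that if $|t|\le\delta$, $\Re w\le1/m$ and $|\Im w|\le\pi$, then
$$|w-W(t)|\ge c_0(t^2+1/n)\ \Longrightarrow\ \|(I-R^m(w,t))^{-1}\|\le Cn.\tag{3.2}$$
For $|w|\le\delta_1$, with $\delta_1$ small, (3.1) gives
$$|\lambda_m-1|\ge\tfrac{\bar\tau}2|w-W|-C\big(|w-W|^3+|t|^3+m^{-3}\big)\ge\tfrac{\bar\tau}4|w-W|.$$
The part of the resolvent complementary to $\Pi_m$ is bounded, so (3.2) holds there. For $|w|\ge\delta_1$, the operator $R^m(w,t)$ is within $O(\delta+1/m)$ of $R(w-1/m,0)$. By (R2), the resolvent is then bounded once $\delta$ is small.

We also take $\delta$ so small that $\Re W(t)\ge\sigma^2t^2/4$ for $|t|\le\delta$.

**Step 3: contour integration.** Estimate (3.2) applies whenever $\Re w\le-1/n$. In that half-plane $\|R-R^m\|=O(m^{-r-2})$. So $I-R$ is invertible there, and the two inverses differ by $O(n^2m^{-r-2})$. Since $\sum_be^{bw}U_b=(I-R)^{-1}$, Cauchy's formula and (R0) give
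$$\varphi_n(t)=\frac1{2\pi i}\int_{-1/n-i\pi}^{-1/n+i\pi}e^{-nw}\,\ell^m(I-R^m)^{-1}v^m\,dw+O(n^2m^{-r-2}+nm^{-r-1}).\tag{3.3}$$
When we move the contour horizontally, the top and bottom sides cancel by periodicity.

If $n^{-1/2}\log n\le|t|\le\delta$, move it to $\Re w=\sigma^2\log^2n/(8n)$. Estimate (3.2) holds throughout, so $\varphi_n(t)=O(n^{-r'})$.

If $|t|\le n^{-1/2}\log n$, move it to $\Re w=1/m$, where the integral is $O(ne^{-n/m})$. Now $W(t)=o(1/m)$, and (3.2) holds outside the disc $|w-W(t)|<1/(2m)$. By (3.1) and Rouché's theorem, $\lambda_m-1$ has exactly one zero $w_m$ in this disc. It is simple, and
$$w_m-W(t)=o(\eta^{r+2}),\qquad \eta\asymp|t|+1/m.$$
Taking the residue gives
$$\varphi_n(t)=e^{-nw_m}\big(Z(t)+o(\eta^{r+1})\big)+O(n^{-r'}),\qquad Z(t)=\frac{\mathcal N}{\partial_w\Lambda}(W(t),t).\tag{3.4}$$
Since $n\eta^{r+2}\to0$, we have, uniformly in this range,
$$|\varphi_n(t)-e^{-nW(t)}Z(t)|\le o(1)\big(n|t|^{r+2}+|t|^{r+1}\big)e^{-n\sigma^2t^2/4}+O(n^{-r'}).\tag{3.5}$$
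Setting $t=0$ shows that $Z(0)=1$.

**Step 4: smoothing.** The functions $W$ and $Z$ are analytic. For $|s|\le\log n$, Taylor expansion therefore gives
$$e^{-nW(s/\sqrt n)}Z(s/\sqrt n)=e^{-\sigma^2s^2/2}\Big(1+\sum_{j=1}^rn^{-j/2}a_j(s)\Big)+O\big(\langle s\rangle^Cn^{-(r+1)/2}\big),$$
where the $a_j$ are polynomials with $a_j(0)=0$. By (3.5) and $\varphi_n(-t)=\overline{\varphi_n(t)}$, they satisfy $a_j(-s)=\overline{a_j(s)}$. So the main term is $\widehat G_n(s)=\int e^{isx}\,dG_n(x)$ for suitable real polynomials $Q_j$.

For $|t|\le n^{-r-2}$, both $\varphi_n(t)$ and $\widehat G_n(t\sqrt n)$ equal $1+O(n|t|)$. On the rest of $[-\delta,\delta]$, errors of size $O(n^{-r'})$ have $dt/|t|$-integral $O(n^{-r'}\log n)$. Hence
$$\int_{|t|\le\delta}|\varphi_n(t)-\widehat G_n(t\sqrt n)|\,\frac{dt}{|t|}=o(n^{-r/2}).$$
The contribution of $\widehat G_n(t\sqrt n)$ from $|t|>\delta$ is exponentially small. Esseen's smoothing inequality [Fe, XVI.3] completes the proof. ∎

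## 4. High frequencies: proof of Theorem 1(b)

We show that the frequencies where $\varphi_n$ may be large form narrow, widely separated clusters.

### The lazy chain

For $\zeta=(\theta,t)\in(\mathbb R/2\pi\mathbb Z)\times\mathbb R$, put
$$K_\zeta=\tfrac12(I+P_\zeta),\qquad g(\zeta)=1-\rho(K_\zeta).$$
These are the twisted operators of the lazy chain, which at each step stays put with marks $(0,0)$ with probability $1/2$. In this section $(\xi_j,\tau_j,Y_j)$ denotes the lazy chain, and $\tau^{(j)},Y^{(j)}$ are the sums of its first $j$ marks.

By the binomial formula, the bounds in (M2) hold for $K_\zeta$ with a larger $\kappa<1$. For $|\lambda|\le1$ we have $1-|1+\lambda|/2\ge(1-\Re\lambda)/4$. Hence
$$g(\theta,t)\ge\gamma(t)/4.\tag{4.1}$$

**Lemma 4.1.** *The function $g$ has a positive lower bound on each compact set not containing $0$, and $g(\zeta)\ge c|\zeta|^2$ for $|t|\le1$.*

*Proof.* The function $g$ is lower semicontinuous. It vanishes only when $1\in\operatorname{sp}(P_\zeta)$, which by (R2) and (4.1) happens only at $\zeta=0$.

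Near $0$, the leading eigenvalue of $P_\zeta$ is
$$\lambda=\Lambda(i\theta,t)+O(|\zeta|^3)=1+i\bar\tau\theta+O(|\zeta|^2),$$
and the rest of the spectrum stays in a smaller disc. Thus $1-\Re\lambda=\mathfrak q(\zeta)+O(|\zeta|^3)$ for a real quadratic form $\mathfrak q$, with $\mathfrak q(0,t)=\bar\tau\sigma^2t^2/2$.

Since $|\lambda|\le1$, we have $2(1-\Re\lambda)\ge|1-\lambda|^2$. This gives $\mathfrak q(\theta,t)\ge\bar\tau^2\theta^2/2$. So $\mathfrak q$ is positive definite. ∎

### Differences of resonances

Put $D=1+1/\beta$ and $H=n^{D+2}$, and use the equivalent norm
$$\|u\|_*=\max(|u|_\infty,\|u\|/H).$$
Call $u$ *tame* if $|u|_\infty\le2$ and $\|u\|\le H^4$.

Let $|t|\le2n^D$ and $j\ge\log^2n$, so that $\kappa^j$ decays faster than any power of $n$. For tame $u$, (M2) gives $\|K_\zeta^ju\|=o(H)$. Also $|K_\zeta^ju|^2\le K_0^j|u|^2$ pointwise. Therefore, uniformly in these $\zeta$, $j$ and $u$,
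$$|K_0^ju-\nu(u)|_\infty=o(1),\qquad\|K_\zeta^ju\|_*\le|u|_2+o(1),\qquad\|K_\zeta^j\|_*\le1.\tag{4.2}$$

**Lemma 4.2.** *There is an absolute constant $\varepsilon\in(0,1)$ such that the following holds for large $n$. If $q\ge\log^2n$, $|t|,|t'|\le n^D$, and both $\|K_\zeta^{3q}\|_*$ and $\|K_{\zeta'}^{3q}\|_*$ exceed $1-\varepsilon$, then $g(\zeta-\zeta')\le1/q$.*

*Proof.* Start the chain from $\nu$. Write $\approx$ for equality up to $C\sqrt\varepsilon$ in $L^2$, with $C$ absolute. Put $\chi_\zeta=\exp(i\theta\tau^{(q)}+itY^{(q)})$.

Choose $u$ with $\|u\|_*\le1$ and $\|K_\zeta^{3q}u\|_*>1-\varepsilon$, and let $u_l=K_\zeta^{lq}u$. By (4.2), $\|u_l\|_*\le1$ and $|u_l|_2\ge1-2\varepsilon$ for $l=0,1,2$. Since $u_{l+1}(\xi_0)$ is the conditional expectation of $\chi_\zeta u_l(\xi_q)$ given $\xi_0$,
$$E|\chi_\zeta u_l(\xi_q)-u_{l+1}(\xi_0)|^2=|u_l|_2^2-|u_{l+1}|_2^2\le4\varepsilon\qquad(l=0,1).$$
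Construct $u_l'$ from $\zeta'$ in the same way, and put $f_l=u_l\overline{u_l'}$. Then $|f_l|\le1$ and $|f_l|^2\approx1$ for $l=0,1,2$, and
$$\chi_{\zeta-\zeta'}f_l(\xi_q)\approx f_{l+1}(\xi_0)\qquad(l=0,1).$$

Let $V=K_{\zeta-\zeta'}^q$. The case $l=1$ gives $Vf_1\approx f_2$. The case $l=0$ gives $\chi_{\zeta-\zeta'}\approx f_1(\xi_0)\bar f_0(\xi_q)$. So, if $\|\psi\|_*\le1$ or $\psi=f_1$, the spectral gap of $K_0$ yields
$$V\psi\approx f_1K_0^q(\bar f_0\psi)\approx\nu(\bar f_0\psi)f_1.\tag{4.3}$$
In particular $f_2\approx af_1$, where $a=\nu(\bar f_0f_1)$. Hence $|a|\ge1-C\sqrt\varepsilon$.

Define the rank-one operator $\Xi\psi=\nu(\bar f_0\psi)Vf_1$. The function $V\psi-\nu(\bar f_0\psi)f_1$ is tame. Applying $V$ to it and using (4.2) and (4.3), we get
$$\|V^2-\Xi\|_*\le C\sqrt\varepsilon.$$
Moreover $\Xi^2=b\Xi$, where $b=\nu(\bar f_0Vf_1)=a^2+O(\sqrt\varepsilon)$.

Choose $\varepsilon$ so small that $|b|\ge3/4$ and $\|V^2-\Xi\|_*<1/18$. Then $\|\Xi\|_*\le2$. On the circle $|z-b|=1/4$, the resolvent
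$$(z-\Xi)^{-1}=\frac1z+\frac{\Xi}{z(z-b)}$$
has norm at most $18$. So no operator on the segment from $\Xi$ to $V^2$ has spectrum on this circle. The Riesz projection varies continuously along the segment and is nonzero at $\Xi$. Thus $V^2$ has spectrum inside the circle. It follows that $\rho(K_{\zeta-\zeta'})^{2q}\ge1/2$, so $g(\zeta-\zeta')\le1/q$. ∎

### Level sets

Let $j_0=\lfloor c_1n\rfloor$, where $c_1>0$ is a small constant fixed below. For integers $1\le y\le y_n:=\lceil\log^2n\rceil$, put
$$\mathcal E(y)=\{\zeta:\ |t|\le n^D,\ \|K_\zeta^{j_0}\|_*>e^{-y}\}.$$
This set contains $0$.

Take $q=\lfloor\varepsilon j_0/(9y)\rfloor$. Split $j_0$ into $\lceil y/\varepsilon\rceil$ blocks of length $3q$ and a remainder of length at least $j_0/3$. By submultiplicativity and (4.2), every $\zeta\in\mathcal E(y)$ has $\|K_\zeta^{3q}\|_*>1-\varepsilon$. Lemma 4.2 then gives $g(\zeta-\zeta')\le Cy/n$ for all $\zeta,\zeta'\in\mathcal E(y)$.

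Set $\Theta=(Mn)^{1/\beta}$. By Lemma 4.1, (4.1) and the hypothesis on $\gamma$, for large $n$ any two points of $\mathcal E(y)$ satisfy
$$|\zeta-\zeta'|\le C\sqrt{y/n}\qquad\text{or}\qquad|t-t'|\ge c\,y^{-1/\beta}\Theta.\tag{4.4}$$
The constants $c,C$ do not depend on $M$.

We draw two consequences. Let $\Omega(t)=\sup_\theta\|K_{\theta,t}^{j_0}\|_*\le1$.

First, for fixed $t$ the $\theta$-section of $\mathcal E(y)$ has measure at most $C\sqrt{y/n}$. Summing over $y$ gives $\int\|K_{\theta,t}^{j_0}\|_*^{1/2}d\theta\le Cn^{-1/2}$. Therefore
$$\int_{-\pi}^\pi\|K_{\theta,t}^{j_0}\|_*\,d\theta\le C\,\Omega(t)^{1/2}n^{-1/2}.\tag{4.5}$$

Second, consider the set $\{\delta\le|t|\le\Theta:\Omega(t)>e^{-y}\}$. By (4.4) it is covered by $Cy^{1/\beta}$ intervals of length $C\sqrt{y/n}$. Since $0\in\mathcal E(y)$, it lies in $|t|\ge cy^{-1/\beta}\Theta$. Hence
$$\int_{\delta\le|t|\le\Theta}\Omega(t)^{1/4}\frac{dt}{|t|}\le\frac C{\Theta\sqrt n}\sum_{y\ge1}e^{-y/4}y^{1/2+2/\beta}+O(e^{-y_n/4}\log n).\tag{4.6}$$

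### Return to the characteristic function

We claim that
$$|\varphi_n(t)|\le C\,\Omega(t)^{1/4}+O(n^{-r'})\qquad(|t|\le n^D).\tag{4.7}$$
Together with (4.6) and Theorem 1(a), this proves the bound in Theorem 1(b). The last assertion of the theorem follows by taking $\beta=2/(r-1)$ and letting $M\to\infty$.

By (M1), $|U_bu|_\infty\le|u|_\infty$. By (M3), the terms of (R0) with $b<n/2$ total $O(n^{-r-1})$, and $\|v_k(t)\|_*\le e_k$. So it suffices to bound $|U_b(t)u|_\infty$ for $n/2\le b\le n$ and $\|u\|_*\le1$.

The lazy chain holds each position for an independent geometric time of mean $2$. Thus
$$2U_b(t)u(x)=\sum_{j\ge0}E_x[e^{itY^{(j)}}u(\xi_j);\tau^{(j)}=b]=\sum_{j\ge0}\frac1{2\pi}\int_{-\pi}^{\pi} e^{-ib\theta}K_{\theta,t}^ju(x)\,d\theta.$$
By the strong Markov property, the terms with $j\le j'$ have total modulus at most $2P_x(\tau^{(j')}\ge b)$. Those with $j\ge j'$ have total modulus at most $2P_x(\tau^{(j')}\le b)$. Fix $X\ge1$ and consider three ranges.

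*Range $j\le j_0$.* By (R1), uniformly in $x$,
$$P_x(\tau_1>m)\le Cm^{-r-2},\qquad E_xe^{\min(\tau_1,m)/m}\le e^{C_0/m}.$$
Choose $c_1=1/(4C_0)$. The exponential Chebyshev inequality gives
$$P_x(\tau^{(j_0)}\ge n/2)\le Cnm^{-r-2}+e^{-n/(4m)}=O(n^{-r'}).$$

*Range $|j-2b/\bar\tau|>X\sqrt n$.* The function $x\mapsto E_x\tau_1$ belongs to $\mathcal B$ and has $\nu$-mean $\bar\tau/2$. So the spectral gap gives
$$|E_x(\tau_k-\bar\tau/2)(\tau_l-\bar\tau/2)|\le C\kappa^{|k-l|}.$$
Hence $E_x(\tau^{(j)}-j\bar\tau/2)^2\le Cj$. By Chebyshev's inequality, this range contributes at most $C(n+X\sqrt n)/(X^2n)\le C/X$.

*The remaining range.* It has $O(X\sqrt n)$ terms, all with $j>j_0$. Since $|K_\zeta^ju|_\infty\le\|K_\zeta^{j_0}\|_*$, estimate (4.5) bounds their total by $CX\Omega(t)^{1/2}$.

Take $X=\Omega(t)^{-1/4}$, or let $X\to\infty$ if $\Omega(t)=0$. This proves (4.7). ∎

## 5. The converse

**Lemma 5.1.** *For every $c_2>0$ there is $c>0$ such that $|\varphi_n(t)|\ge c_2$ and $|t|\sqrt n\ge1/c$ imply $\Delta_n\ge c/(|t|\sqrt n)$. This holds uniformly over all $A$ and all $Q_j$ with bounded degrees and coefficients.*

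*Proof.* Put $s=t\sqrt n$. Restrict the integral defining the characteristic function of $(S_n-nA)/\sqrt n$ to $(-X,X]$, compare it with $G_n$, and integrate by parts. This gives
$$|\varphi_n(t)|\le|G_n(-X)|+|1-G_n(X)|+C/|s|+(4+2X|s|)\Delta_n.$$
Fix $X$ so large that the first two terms total at most $c_2/4$. The claim follows for large $|s|$. ∎

**Lemma 5.2.** *In the setting of Theorem 2, fix $t_0>0$. There are $\varepsilon,c>0$ such that, for large $n$, the conditions $t_0\le|t|\le n^D$ and $\gamma(t)\le\varepsilon/n$ imply $\bar\Delta_n\ge c/(|t|\sqrt n)$.*

*Proof.* Take $\lambda\in\operatorname{sp}(L_t)$ of maximal modulus, so that $|\lambda|^n\ge1-\varepsilon$. It is a boundary point of the spectrum, hence an approximate eigenvalue. So there are unit vectors $u$ with $\|L_t^nu-\lambda^nu\|$ arbitrarily small. For these, (M2) gives $1/2\le C\langle t\rangle(\kappa^n+|u|_\infty)$. After rescaling,
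$$|u|_\infty=1,\qquad\|u\|\le C_2|t|,\qquad|L_t^nu-\lambda^nu|_\infty\le\varepsilon,$$
where $C_2\ge1$ does not depend on $\varepsilon$.

The estimates (4.2) also hold for $L_t$. They give $|u|_2\ge1-3\varepsilon$, and hence $|L_t^nu|_2\ge1-5\varepsilon$. The conditional expectation identity used in Lemma 4.2 now gives
$$e^{itS_n}\approx\lambda^nu(\xi_0)\bar u(\xi_n).$$
By the spectral gap, for every $h\in\mathcal H$,
$$Ee^{itS_n^h}=\lambda^n|\nu(ue^{-ith})|^2+O(\sqrt\varepsilon).$$

Choose $\psi\in\{\Re u,\Im u\}$ with $\nu(\psi^2)\ge1/3$. Then $|\nu(u\psi)|\ge1/3$. With $s=1/C_2$, both functions $h=\pm s\psi/t$ lie in $\mathcal H$. Also
$$|\nu(u\sin s\psi)|\ge s/3-s^3/6\ge s/6.$$
So one of the two signs gives $|\nu(ue^{-ith})|\ge s/6$. For small $\varepsilon$ we obtain $|Ee^{itS_n^h}|\ge s^2/72$, and Lemma 5.1 applies. ∎

**Proof of Theorem 2.** The sum $S_n^h$ satisfies (R0) with $\ell_0(t)u=\nu(e^{-ith}u)$ and $v_0(t)=e^{ith}$. These satisfy (M3) and have bounded $C^{r+2}$ norms near $0$, uniformly in $h\in\mathcal H$. So the estimates of Sections 3 and 4 are uniform in $h$, and the polynomials have bounded degrees and coefficients. Letting $M\uparrow M_*$ in Theorem 1(b) gives the upper bound.

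If $\gamma(t)=0$ for some $t\ne0$, Lemma 5.2 gives $\bar\Delta_n\ge cn^{-1/2}$.

If $M>M_*$, choose $|t_k|\to\infty$ with $\gamma(t_k)\le M|t_k|^{-\beta}$. Apply Lemma 5.2 with $t_0=1$ and $n_k=\lfloor\varepsilon|t_k|^\beta/M\rfloor$. This gives
$$\bar\Delta_{n_k}\ge cM^{-1/\beta}n_k^{-1/2-1/\beta},$$
with $c$ independent of $M$. Let $M\downarrow M_*$. ∎

**Proof of Corollary 3.** Take a one-point state space, so that $S_n^h=S_n$ and $\gamma=1-|\varphi|$. If $|\varphi(t)|=1$ for some $t\ne0$, the same holds at all multiples of $t$. So $M_*>0$ implies (A3). Since Lemma 5.1 allows any polynomials, (a) follows from Theorem 2.

For (b), take $r=\beta=2$. By symmetry $Q_1=0$, so $G_n=\Phi_\sigma+O(1/n)$. Moreover
$$1-|\varphi(\pi s)|\asymp\operatorname{dist}(s,\mathbb Z)^2+\operatorname{dist}(\alpha s,\mathbb Z)^2.$$
If $q$ is the integer nearest to $s$, the right side is at least $c\operatorname{dist}(q\alpha,\mathbb Z)^2$. At $s=q$ it equals $\operatorname{dist}(q\alpha,\mathbb Z)^2$. So $M_*>0$ exactly when $\alpha$ is badly approximable. ∎

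**Remark: some structure is needed in Theorem 1(b).** Let $S_n$ have density $1+\sin(n^{1/4}x)$ with respect to $N(0,n)$. Then $\varphi_n(t)=e^{-nt^2/2}+b_n(t)$, where $b_n$ and its derivatives are $O(e^{-n^{3/2}/4})$ on compact sets.

On $\ell^1$, define the quasinilpotent shift $N\mathbf e_1=0$, $N\mathbf e_k=\mathbf e_{k-1}/k$. On $\mathbb C^2\oplus\ell^1$, put
$$L_t(x,y,u)=\Big(e^{-t^2/2}x,\ 0,\ Nu+y\sum_kk!\,b_k(t)\mathbf e_k\Big).$$
With $v=(1,1,0)$ and $\ell(x,y,u)=x+u_1$, we have $\varphi_n(t)=\ell(L_t^nv)$ and $\operatorname{sp}(L_t)=\{0,e^{-t^2/2}\}$. So (A1)–(A3) hold, and so does $(*)$ with $\gamma=1-\rho(L_t)$. But $|\varphi_n(n^{1/4})|\to1/2$, so Lemma 5.1 excludes an expansion of order $2$.

## 6. Intermittent maps: proof of Theorem 4

Assume $\mu(f)=0$. Let $\mathcal I=[\frac12,1]$, let $\nu$ be the normalized restriction of $\mu$ to $\mathcal I$, and let $\tau$ be the first return time to $\mathcal I$. Let $z_k$ be the $k$-th iterate of the left inverse branch of $T$. The inverse branch of the return map onto $\{\tau=k\}$ is $y_k=(1+z_{k-1})/2$. Write $J_k$ for its Jacobian with respect to $\nu$.

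We use the following standard facts [LSV, Y, G]. On $\mathcal I$:

- the density of $\nu$ is positive and Lipschitz;
- $0<y_k'\le\frac12$ and $z_k'\asymp J_k\asymp k^{-p-1}$;
- the functions $\log J_k$ are uniformly Lipschitz, and $\sum_kJ_k=1$;
- $\nu(\tau=k)\sim c_\tau k^{-p-1}$ with $c_\tau>0$.

### The renewal structure

Put $F_k=f\circ y_k+\sum_{l=1}^{k-1}f\circ z_l$. Then $|F_k|\le Ck$. The $\alpha$-Hölder seminorms of the $F_k$ are bounded, because $\alpha(p+1)>1$. On $\mathcal B=C^\alpha(\mathcal I)$, meaning Lipschitz functions if $\alpha=1$, set
$$R_k(t)u=J_ke^{itF_k}\,u\circ y_k,\qquad\ell_k(t)u=\int_{\mathcal I\cap\{\tau>k\}}e^{itS_k}u\,d\mu,$$
$$v_k(t)=\exp\Big(it\sum_{l=1}^kf\circ z_l\Big)\sum_{l>k}J_l.$$
The chain in (M1) moves from $x$ to $y_kx$ with probability $J_k(x)$, with marks $(k,F_k(x))$.

Split the orbit $x,\dots,T^nx$ at its first and last visits to $\mathcal I$. Invariance gives $\mu(z_kE)=\sum_{l>k}\mu(y_lE)$ for $E\subset\mathcal I$. So (R0) holds, with an error $O(n^{1-p})$ from orbits that miss $\mathcal I$.

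For bounded $t$,
$$\|R_k^{(j)}\|\le C_jk^{j-p-1},\qquad\|\ell_k^{(j)}\|+\|v_k^{(j)}\|\le C_j(1+k)^{j-p}.$$
Thus (R1) holds when $r<p-2$. So does (M3), with $e_k=C(1+k)^{-p}$.

For a word $\omega=(k_1,\dots,k_j)$, let $y_\omega x$, $J_\omega(x)$ and $F_\omega(x)$ be the endpoint, probability and total $Y$-mark of the corresponding path from $x$. Then $|y_\omega'|\le2^{-j}$, and $\log J_\omega$ and $F_\omega$ have uniformly bounded Hölder seminorms. Therefore, for $\Re w\le0$,
$$\|R(w,t)^ju\|\le2^{-\alpha j}\|u\|+C\langle t\rangle|u|_\infty.\tag{6.1}$$
The unit ball of $\mathcal B$ is relatively compact in the supremum norm. So Hennion's theorem [He] bounds the essential spectral radius of $R(w,t)$ by $2^{-\alpha}$.

Suppose $R(w,t)u=\lambda u$ with $|\lambda|=1$ and $u\ne0$. If $|u|$ is maximal at $x$, it is maximal at every $y_\omega x$, and these points are dense. So $|u|$ is constant, and equality in the triangle inequality gives
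$$e^{kw+itF_k}\,u\circ y_k=\lambda u\quad\text{for all }k.\tag{6.2}$$
For $t=0$, evaluating at the fixed point $1$ of $y_1$ gives $\lambda=e^w$. If also $w=0$, then $u$ is constant. Together with (6.1), this proves (M2) and the spectral conditions in (R2). Also $\bar\tau=\nu(\tau)>0$.

### Nondegeneracy

**Lemma 6.1.** *There is no $\psi\in C(\mathcal I)$ for which $F_k+\psi\circ y_k-\psi$ is constant for every $k$.*

*Proof.* Suppose there is. Choose $c$ so that
$$\psi(z_1x)=\psi(x)-f(z_1x)+c$$
holds at $x=1$. This formula then extends $\psi$ continuously to $(0,1]$, and $f+\psi-\psi\circ T=c$ on the left branch.

By telescoping, the hypothesis says that $f+\psi-\psi\circ T$ is constant on each interval $y_k\mathcal I$. By continuity it equals a single constant $c'$ on the right branch. The identity $\psi(x)=(f+\psi)(\frac{1+x}2)-c'$ extends $\psi$ continuously to $0$. So $f$ is degenerate, a contradiction. ∎

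Kac's formula gives $E_\nu Y_1=0$, so $A=0$. The usual martingale formula for the second derivative of the leading eigenvalue is
$$\bar\tau\sigma^2=E_\nu\big(Y_1+\psi(\xi_1)-\psi(\xi_0)\big)^2,\qquad\psi=\sum_{j\ge0}P_{0,0}^j\Big(\sum_kJ_kF_k\Big)\in\mathcal B.$$
By Lemma 6.1, $\sigma^2>0$. This completes the verification of (R2).

**Lemma 6.2.** *We have $\gamma(t)>0$ for $t\ne0$, and $\gamma(t)\ge c|t|^{1-1/\alpha}/\log|t|$ for large $|t|$.*

The idea of bounding resonances through the Hölder exponent is taken from [DH].

*Proof.* Along any infinite word, the functions $F_\omega-F_\omega(1)$ of its prefixes of length $j$ converge uniformly at rate $O(2^{-\alpha j})$. If all the limits were one function $\psi$, the identity $F_{k\omega}=F_k+F_\omega\circ y_k$ would contradict Lemma 6.1.

So there are $d>0$ and two finite words such that $\operatorname{osc}(F_\omega-F_{\omega'})\ge2d$ whenever $\omega$ extends the first and $\omega'$ extends the second. Now let $\omega$ be any word of large length $j$. By the triangle inequality,
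$$\operatorname{osc}(F_\omega-F_{\omega'})\ge d\tag{6.3}$$
for all length-$j$ extensions $\omega'$ of at least one of these two words. These $\omega'$ have total weight $\sum J_{\omega'}(1)\ge c$.

Let $|t|$ be large, and let $j\asymp\log|t|$ be minimal with $2^{-\alpha j}\le t^{-2}$. Suppose $P_{\theta,t}u=\lambda u$ with $|u|_\infty=1$, $|\lambda|=1-\epsilon$ and $j\epsilon\le1/8$. By (6.1), $\|u\|\le C|t|$. So $u\circ y_\omega=u_\omega+O(1/|t|)$ for constants $u_\omega$. Evaluating $|P_{\theta,t}^ju|^2\le P_{0,0}^j|u|^2$ at a maximum point of $|u|$ gives
$$\sum_\omega J_\omega(1)|u_\omega|^2\ge c.$$

Put $Z_\omega=e^{i\theta(k_1+\dots+k_j)+itF_\omega}\,u\circ y_\omega$. Then
$$\tfrac12\int\sum_{\omega,\omega'}J_\omega J_{\omega'}|Z_\omega-Z_{\omega'}|^2\,d\nu=|u|_2^2-|P_{\theta,t}^ju|_2^2\le2j\epsilon.$$
If (6.3) holds, the phase $t(F_\omega-F_{\omega'})$ crosses any prescribed half-circle on at least $c|t|$ disjoint intervals. By Hölder continuity, each has length at least $c|t|^{-1/\alpha}$.

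Choose the half-circle on which $Z_\omega$ and $Z_{\omega'}$, with the values of $u$ replaced by $u_\omega$ and $u_{\omega'}$, make an angle of at least $\pi/2$. On these intervals,
$$|Z_\omega-Z_{\omega'}|^2\ge|u_\omega|^2-O(1/|t|).$$
Summing over the pairs satisfying (6.3) gives $j\epsilon\ge c|t|^{1-1/\alpha}$. Hence $1-\rho(P_{\theta,t})\ge c|t|^{1-1/\alpha}/\log|t|$, uniformly in $\theta$.

Finally, suppose $\rho(P_{\theta,t})=1$ for some $t\ne0$. Taking $l$-th powers in (6.2) gives $\rho(P_{l\theta,lt})=1$ for all $l$, which is impossible. By upper semicontinuity in $\theta$, we conclude that $\gamma(t)>0$. ∎

**Proof of (a).** If $r<(1+\alpha)/(1-\alpha)$, choose $\beta>(1-\alpha)/\alpha$ with $1+2/\beta>r$. Apply Theorem 1(b) and Lemma 6.2. ∎

**Proof of (b).** Let $r\ge1$ be the integer with $r+2<p\le r+3$. It suffices to exclude order $r+1$. Put
$$d_n=n^{-p/2}\ \text{ if }p<r+3,\qquad d_n=n^{-p/2}\log n\ \text{ if }p=r+3.$$
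In both cases,
$$n^{-(r+1)/2}=o(nd_n),\qquad nd_n=o(n^{-r/2}).\tag{6.4}$$

Apply Section 3 with this $r$ and $t=s/\sqrt n$, $1\le s\le2$. Then $\eta\asymp n^{-1/2}$ and $w_m=O(1/n)$. With the actual tails, the error in (3.3) is $O(n^2m^{-p}+nm^{1-p})=o(nd_n)$. So (3.4) becomes
$$\varphi_n(t)=e^{-nw_m}Z(t)+o(nd_n).$$

Let $\mathcal D=(R^m-\mathcal R)(w_m,t)$, which is $o(\eta^{r+2})$. The derivative of the eigenvalue map at $P_{0,0}$ is $\mathcal D\mapsto\nu(\mathcal D1)$. Since $\lambda_m(w_m,t)=\Lambda(W(t),t)=1$, it follows that
$$\bar\tau\,(W(t)-w_m)=\nu(\mathcal D1)+o(\eta^{r+3}).$$
With $X=w_m\tau_1+itY_1$,
$$\nu(\mathcal D1)=E_\nu\Big[e^X1_{\{\tau_1\le m\}}-\sum_{j\le r+2}\frac{X^j}{j!}\Big].$$
The integrand is $O(\min\{(t\tau_1)^{r+3},(t\tau_1)^{r+2}\})$. Also $F_k/k\to f(0)$ uniformly, so $X=it\tau_1(f(0)+o(1))$ as $n,\tau_1\to\infty$.

If $p<r+3$, dominated convergence gives
$$\nu(\mathcal D1)\sim c_\tau t^p\int_0^\infty\Big(e^{if(0)x}-\sum_{j\le r+2}\frac{(if(0)x)^j}{j!}\Big)\frac{dx}{x^{p+1}}=c_\tau\Gamma(-p)(-if(0)t)^p.$$
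If $p=r+3$, the range $\tau_1>1/t$ contributes $O(t^p)$. On the remaining range the integrand is $X^p/p!+O(|X|^{p+1})$, so
$$\nu(\mathcal D1)\sim c_\tau\frac{(if(0)t)^p}{p!}\log\frac1t.$$

Since $f(0)\neq0$, in both cases there is $c_*\ne0$ such that, uniformly for $s\in[1,2]$,
$$\varphi_n(s/\sqrt n)=\widehat G_n(s)+\big(c_*s^pe^{-\sigma^2s^2/2}+o(1)\big)\,nd_n.$$

Let $\Psi(x)=\int e^{isx}\vartheta(s)\,ds$, where $\vartheta\ge0$ is a nonzero smooth function supported in $[1,2]$. Then $E\Psi(S_n/\sqrt n)$ is a polynomial of degree at most $r$ in $n^{-1/2}$, plus $(c+o(1))nd_n$ with $c\ne0$.

An expansion of order $r+1$ would, after integration by parts, write the same quantity as a polynomial of degree at most $r$ in $n^{-1/2}$ plus $O(n^{-(r+1)/2})$. This contradicts (6.4). ∎
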